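\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Smoothable Quotient Singularities of Wahl Type]{The Classification of Smoothable Quotient Singularities of Wahl Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the quotient singularities, of any dimension and by any finite group, that have Wahl singularities in codimension two and admit a $\QQ$-Gorenstein smoothing. They are the products of Wahl surface singularities with an affine space. For cyclic quotients of dimension three we also allow nodes in codimension two, and find exactly two smoothable singularities that are not products.
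\end{abstract}

\maketitle

\noindent Which quotient singularities have a $\QQ$-Gorenstein smoothing? Koll\'ar--Shepherd-Barron~\cite{KSB} answered this for surfaces. Schlessinger~\cite{Sch} showed that isolated quotient singularities of higher dimension are rigid, and no classification is known for the non-isolated ones. Theorem~\ref{thm:A} gives the answer in every dimension when the transversal singularities are Wahl. Theorem~\ref{thm:B} goes further for cyclic quotients of dimension three.

\section*{Basic Concepts}

\noindent Let $G\subset\GL(V)$ be a finite group without reflections, where $V=\CC^n$, and consider $X=V/G$ near the origin. Fix an invariant Hermitian form on $V$. A \emph{stratum} is a subspace of codimension two whose pointwise stabilizer $H$ is non-trivial. We call $H$ a \emph{stratum group}, the orthogonal complement $E$ of the stratum its \emph{plane}, and $E/H$ a \emph{transversal singularity} of $X$.

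A \emph{$\QQ$-Gorenstein (qG) smoothing} of $X$ is a flat morphism of analytic germs $t\colon\cX\to(\CC,0)$ with central fibre $X$ and smooth nearby fibres, such that $K_\cX$ is $\QQ$-Cartier. The qG-smoothable quotient surface singularities are the Du Val singularities and the singularities $\frac1{de^2}(1,dec-1)$ with $\gcd(c,e)=1$~\cite{KSB}. The smoothing has Milnor number zero precisely for the \emph{Wahl singularities}~\cite{Wah}
\[
\tfrac1{l^2}(1,lc-1),\qquad l\ge2,\quad\gcd(c,l)=1.
\]
We say that $X$ is of \emph{Wahl type} if all of its transversal singularities are Wahl.

Suppose now that $n=3$ and $G\subset(\CC^\times)^3$. Let $H_i\subset G$ be the pointwise stabilizer of the $x_i$-axis, and put
\[
K_i=H_i\cap\SL_3,\qquad l_i=|K_i|,\qquad r_i=|H_i|/l_i .
\]
We call $l_i$ the \emph{width} of the axis. A Wahl axis has $r_i=l_i$, and an axis of type $A_1$ has $l_i=2$ and $r_i=1$. Put $G_0=G\cap\SL_3$ and $\tX=\CC^3/G_0$. Then $X=\tX/\mu_r$, where the \emph{index} $r=|G/G_0|$ is divisible by each $r_i$. Let $M\subset\tM\subset\ZZ^3$ be the lattices of Laurent monomials invariant under $G$ and under $G_0$.

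We will use mutations of such singularities. They are the analogue for cones of the mutations of polytopes in~\cite{ACGK}. The associated deformations go back to Altmann~\cite{Alt} and Ilten~\cite{Ilt}, and we write them as qG-pencils of trinomials, as Akhtar \emph{et al.} do for surfaces in~\cite[Lemma~7]{ACC}. Set
\[
u=x_2^{l_1},\qquad v=x_3^{l_1},\qquad z=x_2x_3,\qquad y=x_1 .
\]
The group $\Gamma=G/K_1$ acts faithfully on these four variables, and $\Gamma_0=G_0/K_1$ is the kernel of the character $yz$. We have $\tX=(uv=z^{l_1})/\Gamma_0$. If $R_1=(-m_1,l_1,l_1)$ lies in $M$ and $m_1\ge0$, then
\begin{equation}\label{eq:pencil}
\bigl(uv=z^{l_1}+t_1y^{m_1}\bigr)\big/\Gamma_0
\end{equation}
is a deformation of $\tX$, graded by $\tM$ with $\deg t_1=R_1$. We call it the \emph{pencil of $R_1$}. It is $\mu_r$-equivariant, and it is trivial if $l_1=1$. The same definitions apply to the other axes.

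If $m_1\ge1$, the \emph{mutation} of $X$ along $R_1$ is $X'=(uv=y^{m_1})/\Gamma$. Writing $u=x_2'^{\,m_1}$, $v=x_3'^{\,m_1}$, $y=x_2'x_3'$, $z=x_1'$ presents $X'$ as $\CC^3/G'$, where $G'\subset(\CC^\times)^3$ is an extension of $\Gamma$ by $\mu_{m_1}$. Both $H_2$ and $H_2'$ are identified with the kernel of the character $u$ of $\Gamma$, acting on $(y,z)$, and likewise for $H_3$, $H_3'$ and $v$. So $G'$ has no reflections, and
\begin{equation}\label{eq:invariants}
(l_1',l_2',l_3')=(m_1,l_2,l_3),\qquad r'=r,\qquad |G'|/l_1'=|G|/l_1 .
\end{equation}
The pencils of $R_1$ and of $R_1'=(-l_1,m_1,m_1)$ have the same fibre over $1$.

\section*{Theorem A}

\begin{mainthm}\label{thm:A}
A quotient singularity of Wahl type is qG-smoothable if and only if it is isomorphic to
\[
S_1\times\dots\times S_k\times\CC^{n-2k}
\]
for some Wahl singularities $S_1,\dots,S_k$, where $k\ge0$.
\end{mainthm}

These products are visibly smoothable, and the Milnor fibres of the product smoothing are rational homology balls. Conversely, if a qG-smoothing of a quotient singularity has no rational vanishing cycles at the general point of each stratum, then the singularity is of Wahl type. So Theorem~\ref{thm:A} classifies, in every dimension, the quotient singularities that have a qG-smoothing with no rational vanishing cycles at any point.

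It also restricts degenerations. Suppose that a threefold with quotient singularities of Wahl type is a qG-limit of smooth threefolds. Then its singular locus is a disjoint union of smooth curves, along which the threefold is locally a product.

\section*{Theorem B}

\begin{mainthm}\label{thm:B}
Let $X=\CC^3/G$, with $G$ cyclic and non-trivial.
\begin{enumerate}
\item Suppose that at most one axis is singular. Then $X$ is qG-smoothable if and only if $X\cong\frac1{de^2}(1,dec-1,deb)$ for integers $b,c,d,e$ with $\gcd(c,e)=1$.
\item Suppose that every transversal singularity is Wahl or $A_1$. Then $X$ is qG-smoothable if and only if it is one of
\[
S\times\CC,\qquad\tfrac14(1,1,2),\qquad\tfrac1{18}(1,2,9),
\]
where $S$ is a Wahl or $A_1$ singularity.
\end{enumerate}
\end{mainthm}

The surface singularities allowed in (2) are exactly the qG-smoothable quotient singularities whose qG-deformation space is one-dimensional.

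The closest earlier work concerns Gorenstein toric threefolds. Altmann computed their first-order deformations~\cite{Alt}. Corti--Filip--Petracci conjectured a description of their smoothing components in terms of mutations~\cite{CFP}, and Filip constructed deformations from mutable Laurent polynomials~\cite{Fil}. A singularity with a Wahl stratum is never Gorenstein. Its smoothings give smoothings of a Gorenstein cover on which the covering group acts freely, and we use this freeness throughout.

\section*{A Necessary Condition}

\noindent In this section $n$ and $G$ are arbitrary. Let $K\subset G$ be the normal subgroup generated by the groups $H\cap\SL(V)$, where $H$ runs over the stratum groups.

\begin{dfn}
The group $G$ is \emph{admissible} if the completion of $V/K$ at the origin has a $G/K$-equivariant flat deformation over $\CC[\![t]\!]$ whose generic fibre is smooth and carries a free action of $G/K$.
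\end{dfn}

If $G$ is admissible, then so is the subgroup generated by its stratum groups, because that subgroup has the same $K$.

\begin{lem}\label{lem:admissible}
Suppose that $V/G$ is qG-smoothable. Let $G_v$ be the stabilizer of a point $v\in V$, and let $W$ be the orthogonal complement of its fixed space. Then $G_v\subset\GL(W)$ is admissible. Moreover $G\subset\GL(V)$ is admissible.
\end{lem}

\begin{proof}
We may take $v$ close to the origin. Near its image, $X\cong W/G_v\times\CC^j$. Extend the second projection to a map $\varphi\colon\cX\to\CC^j$ near that point. By Sard's theorem, $\varphi^{-1}(c)$ is smooth outside $t=0$ for general $c$. Its germ at $(0,c)$ is a qG-smoothing of $W/G_v$. So it is enough to prove the last assertion.

Let $\cA$ be the completed local ring of $\cX$. By inversion of adjunction $\cX$ is log terminal, so the reflexive powers of $\omega_\cX$ are Cohen--Macaulay~\cite[5.25, 5.50]{KM}. The index-one cover $\widetilde\cA$ of $\cA$ is therefore an equivariant deformation of $V/(G\cap\SL(V))$.

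We now use an argument of Schlessinger~\cite{Sch}. The map $V/K\to V/(G\cap\SL(V))$ is \'etale outside a subset of codimension at least three. Over the complement of this subset it extends uniquely, together with the action of $G/K$, to an \'etale cover of each thickening $\Spec\widetilde\cA/t^k$. Since $V/K$ is Cohen--Macaulay, $H^1(\mathcal O)$ vanishes on that complement. Taking global sections and passing to the limit gives a flat deformation $\cB$ of $V/K$ with $\cB^{G/K}=\cA$.

The ring $\cB$ is normal. The cover $\Spec\cB\to\Spec\cA$ is \'etale in codimension one, because its central fibre is. By purity of the branch locus it is \'etale over $t\ne0$.
\end{proof}

\begin{lem}\label{lem:count}
Let $G$ be admissible and let $K\subset J\subset G$ be a subgroup. Let $p_1,\dots,p_n$ be a homogeneous system of parameters of $\CC[V]^K$ whose linear span is stable under $J$. Then $\CC[V]^K/(p_1,\dots,p_n)$ is a multiple of the regular representation of $J/K$. In particular $|J|$ divides $\prod\deg p_i$.
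\end{lem}

\begin{proof}
Lift the span of the $p_i$ equivariantly to the deformation $\cB$. The lifts together with $t$ form a regular sequence, so the quotient of $\cB$ by the lifts is finite and free over $\CC[\![t]\!]$. Its generic fibre is a finite scheme on which $J/K$ acts freely. Every non-trivial element thus has trace zero on the generic fibre, and hence on the central fibre. The central fibre has dimension $|K|^{-1}\prod\deg p_i$.
\end{proof}

\section*{The Proof of Theorem B}

\noindent In this section $G\subset(\CC^\times)^3$. Our main task is to prove:

\begin{prop}\label{prop:main}
Suppose that $G$ is admissible, that every transversal singularity is Wahl or $A_1$, and that the three widths are pairwise coprime. If at least two axes are singular, then $X\cong\frac1{18}(1,2,9)$.
\end{prop}

We will degenerate a given smoothing to a homogeneous two-parameter family, and then mutate that family until only one singular axis is left.

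The space $T^1$ of first-order deformations of $\tX$ is graded by $\tM$. We say that a class has \emph{weight} $R$ if it is homogeneous when the deformation parameter has degree $R$. By Altmann~\cite[Theorem~4.4]{Alt}, up to permuting the coordinates, every weight of $T^1$ is of one of the forms
\begin{equation}\label{eq:weights}
(-m,d,d)\ \text{ with } m\ge0,\ 2\le d\le l_1,\qquad\qquad (d,d,d)\ \text{ with } 2\le d\le\min_i l_i,
\end{equation}
and the weight spaces of the first kind are one-dimensional. If $l_1\ge2$, the pencil \eqref{eq:pencil} has non-zero class in $T^1$, even after restriction to a general point of the first axis.

Write $\CC[\tX]=P/(f)$. Here $P=\CC[w_1,\dots,w_N]$, the $w_j$ map to the minimal monomial generators, and $f$ is a row of homogeneous equations. Let $\lambda$ be a homogeneous matrix whose columns generate the relations among these equations. A flat deformation is given by lifts $F=f+\phi$ and $\Lambda=\lambda+\psi$ with $F\Lambda=0$, that is,
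\begin{equation}\label{eq:flat}
\delta(\phi,\psi)=-\phi\psi,\qquad\text{where }\delta(\phi,\psi)=\phi\lambda+f\psi .
\end{equation}
A monomial in the $w_j$ occurring in an entry of $\phi$ or $\psi$ has \emph{weight} $R$ if its degree is $R$ less than the degree of that entry of $f$ or $\lambda$. We call a pair $(\phi,\psi)$ \emph{trivial} if it arises from an infinitesimal change of coordinates, equations and relations. Then $T^1$ is $\ker\delta$ modulo trivial pairs.

\begin{lem}\label{lem:normal}
Every $\mu_r$-equivariant deformation of the completion of $\tX$ over $\CC[\![t]\!]$ has a presentation $(F,\Lambda)$ for which there is a set $\Sigma\subset M\times\ZZ_{>0}$ such that:
\begin{enumerate}
\item if $(R,k)\in\Sigma$, then $R$ is a weight of $T^1$;
\item if the coefficient of $t^k$ in $(\phi,\psi)$ has a non-zero part of weight $R$, then $(R,k)$ is a sum of elements of $\Sigma$;
\item if $(R,k)\in\Sigma$ is not a sum of two or more elements of $\Sigma$, then that part represents a non-zero class in $T^1$.
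\end{enumerate}
\end{lem}

\begin{proof}
We work with invariant pairs, which are those with weights in $M$. In each weight choose a complement $B$ to the trivial pairs in $\ker\delta$, and a complement $C$ to $\ker\delta$. Changing the presentation order by order in $t$, we can make every coefficient of $(\phi,\psi)$ lie in $B\oplus C$. Let $\Sigma$ record the non-zero $B$-components. Since $\delta$ is injective on $C$, equation \eqref{eq:flat} expresses each $C$-component through products of terms of lower order. Now (2) and (3) follow by induction on $k$.
\end{proof}

\begin{dfn}
Let $R_1=(-m_1,l_1,l_1)$ and $R_2=(l_2,-m_2,l_2)$ lie in $M$, with $m_1,m_2\ge0$. An \emph{$(R_1,R_2)$-family} is a flat $\tM$-graded deformation of $\tX$ of finite type over $\CC[t_1,t_2]$, with $\deg t_i=R_i$, whose restriction to the $t_i$-axis is isomorphic to the pencil of $R_i$. Its \emph{general fibre} is the fibre over $(1,1)$, with its action of $\mu_r$.
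\end{dfn}

The torus action identifies all fibres over $t_1t_2\ne0$. The numbers
\[
\kappa_1=\frac{l_1+m_1}{l_2},\qquad\kappa_2=\frac{l_2+m_2}{l_1}
\]
are positive integers, because $R_1$ is invariant under $K_2$ and $R_2$ under $K_1$.

\begin{lem}\label{lem:mutation}
Suppose that $X$ has an $(R_1,R_2)$-family with $m_1\ge1$ and $l_2\ge2$. Let $X'$ be the mutation along $R_1$, and put
\[
m_2'=\kappa_2m_1-l_2,\qquad R_2'=(l_2,-m_2',l_2).
\]
Then $m_2'\ge0$, and $X'$ has an $(R_1',R_2')$-family with the same general fibre.
\end{lem}

\begin{proof}
Both $R_2$ and $R_2'$ are the degree of the $\Gamma$-invariant monomial $(yz)^{l_2}u^{-\kappa_2}$. Let $\cA$ be the restriction of the given family to $t_1=1$. It is flat over $\CC[t_2]$ and graded by $\tM/\ZZ R_1=\tM'/\ZZ R_1'$. A vector $\xi\in\ZZ_{>0}^3$ with $R_1\cdot\xi=0$ and $R_2\cdot\xi>0$ turns this into a positive grading.

Take a graded presentation of the pencil of $R_1'$ and put $t_1'=1$. This presents $\cA/t_2\cA$, and by flatness it lifts to a homogeneous presentation $(F,\Lambda)$ of $\cA$. Relative to $\tX'$, the terms in the coefficient of $t_2^q$ have weights $pR_1'+qR_2'$ with $p\in\ZZ$. If $q=0$ then $p\ge0$. Only finitely many pairs $(p,q)$ can occur in such a presentation, because the grading is positive.

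We remove the terms with $p<0$. Among the pairs that occur with $p<0$, take one with $p/q$ minimal and then with $q$ minimal. It is not a sum of two pairs occurring in $(\phi,\psi)$, so by \eqref{eq:flat} the corresponding part lies in $\ker\delta$. The entries of $pR_1'+qR_2'$ are distinct: the first exceeds the third by $-p(l_1+m_1)$, and the third exceeds the second by $q\kappa_2m_1$. By \eqref{eq:weights} this part is trivial. A homogeneous change of presentation, equal to the identity modulo $t_2$, removes it and alters only later pairs in our ordering. After finitely many steps all terms have $p\ge0$.

Now multiply each term by $t_1'^{\,p}$. The identity $F\Lambda=0$ persists, so we obtain a flat graded deformation of $\tX'$ over $\CC[t_1',t_2]$. It restricts to the pencil of $R_1'$ on $t_2=0$ and to $\cA$ on $t_1'=1$.

It remains to identify its restriction to $t_1'=0$. Where $u\ne0$ we can eliminate $v$. Over this open set both pencils are therefore trivial families, with the same fibre
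\[
U=(\CC^\times_u\times\CC^2_{y,z})/\Gamma_0 .
\]
This is the product of $\CC^\times$ with an $A_{l_2-1}$ singularity, and every weight of $T^1_U$ has equal first and third entries. Along the $t_1$-axis, the Kodaira--Spencer class of $\partial/\partial t_2$ in the original family restricts on $U$ to a sum $\sum t_1^pe_p$, where $e_p\in T^1_U$ has weight $R_2+pR_1$. Only $e_0$ can be non-zero, so this class is independent of $t_1$. It is non-zero at $t_1=0$, since $l_2\ge2$.

The same argument shows that the corresponding class in the new family is independent of $t_1'$, and the two classes agree at $t_1=t_1'=1$. So the restriction to $t_1'=0$ is non-trivial to first order. By \eqref{eq:weights} we have $m_2'\ge0$, the weight space of $R_2'$ is a line, and no $qR_2'$ with $q\ge2$ is a weight. After rescaling $t_2$, this restriction is the pencil of $R_2'$.
\end{proof}

The next lemma rests on weighted degenerations of deformations, in the manner of Pinkham~\cite{Pin}.

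\begin{lem}\label{lem:limit}
Under the hypotheses of Proposition~\ref{prop:main}, and after permuting the coordinates, $X$ has an $(R_1,R_2)$-family with
\[
l_1,l_2\ge2,\qquad l_1l_2>m_1m_2,
\]
whose general fibre $Y$ has the following property: if $Y$ has at most isolated quotient singularities, then $Y$ is smooth and $\mu_r$ acts freely on it.
\end{lem}

\begin{proof}
At most one axis is of type $A_1$, so $r>1$. Dividing by $G_0/K$, admissibility gives an equivariant deformation of the completion of $\tX$ whose generic fibre is smooth with free $\mu_r$-action. Apply Lemma~\ref{lem:normal} to it.

A weight $(d,d,d)$ lies in $M$ only if $r$ divides $d$. If all three axes are singular then $r>\min l_i$, so weights of the second kind in \eqref{eq:weights} never occur in $\Sigma$. In a weight of the first kind, invariance under $H_i$ gives $r_i\mid d$, and so $d=l_i$. Thus $\Sigma=\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3$, where a weight $R$ in $\Sigma_i$ has entry $-m$ in position $i$ and $l_i$ elsewhere. Invariance under the $K_j$ shows that $l_i+m$ is divisible by the other two widths. By coprimality, $m>0$. Put $\theta(R)=l_i/(l_i+m)<1$. Then
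\begin{equation}\label{eq:pairing}
R\cdot\xi=(l_i+m)\bigl(\theta(R)-\xi_i\bigr)\qquad\text{whenever }\xi_1+\xi_2+\xi_3=1 .
\end{equation}

\emph{Step 1.} Let $\Theta_i$ be the largest value of $\theta$ on $\Sigma_i$, or zero if $\Sigma_i$ is empty. We claim that $\sum\Theta_i>1$. If not, choose $\xi_i\ge\Theta_i$ with $\sum\xi_i=1$ and at most one $\xi_i$ zero. Then all terms of $\phi$ have weights with $R\cdot\xi\le0$. A term of $F_\alpha$ involving no $w_j$ would have weight $\deg f_\alpha$. This degree does not lie on a coordinate axis, since the generators are minimal, so it pairs positively with $\xi$. Hence there is no such term. The origin is then a $\mu_r$-fixed point of the generic fibre, which is a contradiction.

\emph{Step 2.} Suppose that weights $R_i$ occur in $\Sigma_i$ for $i=1,2,3$. Put $\theta_i=\theta(R_i)$, ordered so that $\theta_1\ge\theta_2\ge\theta_3$. We claim that if $\varepsilon=\sum\theta_i-1$ is positive, then $\theta_1+\theta_2>1$.

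Put $L=l_1l_2l_3\ge30$. The determinant of the three weights is $L\varepsilon/(\theta_1\theta_2\theta_3)$. It is a multiple of $[\ZZ^3:M]=|G|$, and $|G|\ge\prod|H_i|\ge L^2/2$. Hence $\varepsilon\ge L\theta_1\theta_2\theta_3/2$. If $\theta_1+\theta_2\le1$ then $\varepsilon\le\theta_3$, and so $\theta_1\theta_2\le2/L$. As $2\theta_2>1-\theta_1$, we get
\[
\theta_1(1-\theta_1)<4/L\le2/15 .
\]
Since $\theta_1>1/3$, this forces $\theta_1>5/6$. On the other hand $1-\theta_1=m_1\theta_1/l_1\ge\theta_1/l_1$, so the same inequality gives $\theta_1^2<4/(l_2l_3)\le2/3$. These two bounds are incompatible.

\emph{Step 3.} For $\tau>0$, let $\alpha_i(\tau)$ be the supremum of $0$ and of the numbers
\[
\theta(R)-\frac{\tau k}{l_i+m},\qquad(R,k)\in\Sigma_i .
\]
Distinct elements of $\Sigma_i$ give distinct affine functions of $\tau$, and locally in $\tau$ only finitely many of them exceed a given positive number. The function $\alpha_i$ is continuous and non-increasing. It tends to $\Theta_i$ as $\tau\to0$ and vanishes for large $\tau$. By Step~1, $\sum\alpha_i(\tau_0)=1$ for some $\tau_0>0$.

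At least two of the $\alpha_i(\tau_0)$ are positive. For each such $i$, a unique $(R_i,k_i)\in\Sigma_i$ attains the supremum for $\tau$ slightly larger than $\tau_0$, and $\theta(R_i)>\alpha_i(\tau_0)$. Using Step~2 if there are three such indices, we may assume that $\theta(R_1)+\theta(R_2)>1$. This is equivalent to $l_1l_2>m_1m_2$.

Take a rational $\tau$ slightly larger than $\tau_0$, and put
\[
\xi_1=\alpha_1(\tau),\qquad\xi_2=\alpha_2(\tau),\qquad\xi_3=1-\xi_1-\xi_2>\alpha_3(\tau).
\]
All the $\xi_i$ are positive. By \eqref{eq:pairing}, $\tau k-R\cdot\xi\ge0$ on $\Sigma$, with equality only at $(R_1,k_1)$ and $(R_2,k_2)$.

\emph{Step 4.} Scale $(\xi,\tau)$ to be integral. Substitute $w_j\mapsto s^{\xi\cdot\deg w_j}w_j$ and $t\mapsto s^\tau$, and divide each entry of $F$ and $\Lambda$ by $s$ to the power of its $\xi$-degree. A term of weight $R$ and order $k$ acquires the factor $s^{\tau k-R\cdot\xi}$. We obtain matrices $F^\flat$, $\Lambda^\flat$ over $P[\![s]\!]$ with $F^\flat\Lambda^\flat=0$.

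The terms that survive at $s=0$ have $(R,k)=p(R_1,k_1)+q(R_2,k_2)$ with $p,q\ge0$. Multiplying them by $t_1^pt_2^q$ defines a flat graded deformation of $\tX$. By Lemma~\ref{lem:normal}(3) and \eqref{eq:weights}, it is an $(R_1,R_2)$-family after rescaling the $t_i$. Its general fibre $Y$ is defined by $F^\flat|_{s=0}$. The relations lift, so $F^\flat$ is a flat equivariant formal deformation of $Y$.

Modulo $F$, a power of $t$ lies in the Jacobian ideal and in the ideal of the fixed locus of each $g\ne1$ in $\mu_r$. After the substitution, the same holds for a power of $s$ modulo $F^\flat$. So $Y$ has no rigid singular points, and in particular no isolated quotient singularities~\cite{Sch}. At a smooth point of $Y$ fixed by $g\ne1$, the fixed locus of $g$ would be smooth over $\CC[\![s]\!]$. This too is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Start with the family of Lemma~\ref{lem:limit}. The widths are coprime, so $l_3$ divides $\kappa_1$ and $\kappa_2$. As long as $l_1,l_2\ge2$, coprimality also gives $m_1,m_2>0$. Since $l_1l_2>m_1m_2$, we have $m_i<l_i$ for some $i\in\{1,2\}$. Mutate along $R_i$, using Lemma~\ref{lem:mutation}.\footnote{Numerically, this descent is Mori's division algorithm for extremal neighbourhoods~\cite{Mor,HTU}.} For $i=1$ the effect is
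\[
(l_1,l_2,m_1,m_2)\longmapsto(m_1,\;l_2,\;l_1,\;\kappa_2m_1-l_2),
\]
and symmetrically for $i=2$. This lowers $l_1+l_2$. It keeps the widths coprime, since $m_1\equiv-l_1$ modulo $l_2l_3$. By \eqref{eq:invariants} and direct substitution it preserves
\begin{equation}\label{eq:preserved}
Y,\qquad r,\qquad l_3,\qquad\kappa_1,\qquad\kappa_2,\qquad l_1l_2-m_1m_2,\qquad|G|/(l_1l_2).
\end{equation}

The process stops when one of the two widths becomes $1$. Choose the labels so that at this final stage $l_1=1$ and $l_2\ge2$. Then $l_2>(\kappa_1l_2-1)m_2$. So either $m_2=0$ and $\kappa_2=l_2$, or $m_2=\kappa_1=1$. In both cases $l_3=1$.

By \eqref{eq:weights}, $R_2$ is now the only weight of $T^1$ of the form $pR_1+qR_2$. So the family is pulled back from the pencil of $R_2$. In the notation of \eqref{eq:pencil} for the second axis,
\[
Y=Z/\Gamma_0,\qquad Z=\bigl(uv=z^{l_2}+y^{m_2}\bigr),
\]
and $Z$ is smooth. A non-trivial element of $\Gamma_0$ acts non-trivially on $u$ and on $v$, because $l_1=l_3=1$. It acts non-trivially on $y$ and on $z$, because it fixes $yz$ and does not come from $K_2$. Hence $\Gamma_0$ acts freely away from the origin, and $Y$ has at most an isolated quotient singularity. By Lemma~\ref{lem:limit}, the whole group $\Gamma$ acts freely on $Z$.

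Now $\Gamma\ne1$ because $r>1$, so $Z$ misses the origin and $m_2=0$. Freeness at the points $u=v=y=0$ shows that the character $z$ is faithful. As $z^{l_2}$ is invariant, $|\Gamma|$ divides $l_2=\kappa_2$.

We return to the original singularity. A mutation either fixes $l_2$ or replaces it by $\kappa_2l_1-l_2$, so $\kappa_2$ divides $l_2$ at every stage. With \eqref{eq:preserved} this gives
\[
r_1r_2\ \Big|\ \frac{|G|}{l_1l_2}\ \Big|\ \kappa_2\ \Big|\ l_2,\qquad\qquad l_1l_2-m_1m_2=\kappa_2 .
\]
Since $r_1$ divides $l_1$, which is prime to $l_2$, we have $r_1=1$. So the first axis is of type $A_1$ and the second is Wahl. Thus $l_1=2$, $r_2=\kappa_2=l_2$ and $G=H_1\times H_2$. Then $m_2=2\kappa_2-l_2=l_2$, and the equation on the right gives $m_1=1$. Hence $l_2$ divides $l_1+m_1=3$. Finally, invariance of $R_1=(-1,2,2)$ gives $H_2=\frac19(2,0,1)$. With $H_1=\frac12(0,1,1)$ we find $G=\frac1{18}(2,9,1)$.
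\end{proof}

\begin{lem}\label{lem:example}
For every $l\ge3$, the singularity $\frac1{l^2(l-1)}(l-1,-l^2,1)$ is qG-smoothable.
\end{lem}

\begin{proof}
Let $X=\frac1{l^2}(1,0,l-1)$, with $R_1=(1-l,1,1)$ and $R_2=(l,0,l)$. The pencil of $R_1$ is trivial, so the pull-back of the pencil of $R_2$ is an $(R_1,R_2)$-family. Its general fibre $(uv=z^l+1)\times\CC$ is smooth, and $\mu_l$ acts freely on it. The mutation along $R_1$ is the quotient by the group generated by $\frac1{l^2}(l-1,0,1)$ and $\frac1{l-1}(0,-1,1)$, which is the singularity in the statement. Apply Lemma~\ref{lem:mutation}, restrict the new family to the diagonal, and divide by $\mu_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Assume that $H_1=H_2=1$, and put $l=l_3$, so that $K=K_3$. Suppose that $X$ is qG-smoothable. Apply Lemmas~\ref{lem:admissible} and~\ref{lem:count} with the parameters $x_1^l,x_2^l,x_3$. They show that $\CC[z]/(z^l)$, where $z=x_1x_2$, is a multiple of the regular representation of $G/K$. So $z$ is a faithful character of $G/K$, and $e=|G/K|$ divides $l$.

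Write $l=de$, so that $|G|=de^2$. Give the faithful character $x_1$ weight $1$. Then $x_1x_2$ has weight $dec$ with $\gcd(c,e)=1$. The character $x_3$ is trivial on $K$, so it has weight $deb$ for some $b$. Conversely,
\[
(uv=z^{de}+t)\subset\tfrac1e(1,-1,c,b)
\]
is a qG-smoothing, because the group acts freely away from the $y$-axis.

(2) In the list from (1), $H_3$ has order $de\gcd(e,b)$ and width $de$. The axis is Wahl exactly when $d=1$ and $e\mid b$, and then $X$ is a product. It is of type $A_1$ exactly for $\frac12(1,1,0)$ and $\frac14(1,1,2)$.

If two axes are singular, the groups $H_i$ have coprime orders, since they meet trivially inside a cyclic group. Lemma~\ref{lem:admissible} and Proposition~\ref{prop:main} leave only $\frac1{18}(1,2,9)$. This is smoothable by Lemma~\ref{lem:example} with $l=3$.
\end{proof}

\section*{The Proof of Theorem A}

\noindent We show that the stratum groups commute, that their planes are independent, and that they generate $G$. We use a theorem of Blichfeldt~\cite{Bli}: in a finite primitive linear group, an element whose eigenvalues all lie at an angle less than $\pi/3$ from one of them is scalar. Write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices.

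\begin{lem}\label{lem:group}
Let $V/G$ be of Wahl type, and let $H$, $H'$ be stratum groups that do not commute. Then both are of type $\frac14(1,1)$. Their planes span a space $E\oplus E$, on which $J=\langle H,H'\rangle$ acts by two copies of a two-dimensional representation $E$. The image of $J$ in $\operatorname{PGL}(E)$ is the octahedral group, and the involutions in $H$ and $H'$ anticommute on $E\oplus E$.
\end{lem}

\begin{proof}
Let $E\subset V$ be an irreducible representation of $J$ of dimension at least two. Neither $H$ nor $H'$ acts on it by scalars. The eigenvalues of a generator of $\frac1{l^2}(1,lc-1)$ lie in $\{1,\zeta,\zeta^{lc-1}\}$, where $\zeta$ has order $l^2$. This set contains no coset of a non-trivial group of roots of unity. Indeed $\zeta$ and $\zeta^{lc-1}$ have order at least $4$, while $\zeta^{lc-2}=-1$ would force $l=2$, and then $\zeta^{lc-2}=1$. So neither generator can move the blocks of a decomposition of $E$, and $E$ is primitive.

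Suppose that $H$ has $l\ge3$. If its generator has only one eigenvalue other than $1$ on $E$, then a power of it has eigenvalues $1$ and $e^{2\pi i/l^2}$, contrary to Blichfeldt's theorem. If $E$ is the plane of $H$, then $H$ is a non-scalar abelian normal subgroup of $J$, contrary to primitivity. Otherwise $E$ strictly contains the plane of $H$. In this case $H$ contains, up to order of the weights,
\[
\tfrac1l(1,-1)\ \text{ if }l\ge7,\qquad\tfrac1{25}(2,3)\ \text{ if }l=5,\ c\equiv\pm2,\qquad\tfrac1{l^2}(1,l-1)\ \text{ otherwise.}
\]
Together with the eigenvalue $1$, each of these contradicts Blichfeldt's theorem. So $l=2$ for $H$, and likewise for $H'$.

The generators are now $1+(i-1)\pi$ and $1+(i-1)\pi'$, where $\pi,\pi'$ are orthogonal projections of rank two. The irreducible representations of a pair of orthogonal projections have dimension at most two. So $\dim E=2$, and the generators act on $E$ as reflections with eigenvalue $i$. Their images in $\operatorname{PU}(E)=\operatorname{SO}(3)$ are non-commuting rotations of order four in a finite group. That group is octahedral, and the two axes are perpendicular. This determines $E$ up to isomorphism and shows that the involutions anticommute.

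The ranks of $\pi$ and $\pi'$ allow at most two such summands. If there were only one, the commutator subgroup of $J$ would fix $E^\perp$ pointwise. It would then lie in a stratum group and be cyclic. But it maps onto the alternating group on four letters.
\end{proof}

\begin{lem}\label{lem:line}
Let $V/G$ be qG-smoothable and of Wahl type. Then the planes of two distinct stratum groups meet only in $0$.
\end{lem}

\begin{proof}
Suppose that they meet in a line. Apply Lemma~\ref{lem:admissible} at a general point of the intersection of the two strata, and pass to the subgroup generated by the stratum groups. We obtain an admissible group $G\subset\GL_3$ of Wahl type with at least two strata. By Lemma~\ref{lem:group} it is abelian, so we may take it to be diagonal.

Fix a prime $p$, and let $a_1\ge a_2\ge a_3$ be the exponents of $p$ in the widths, after relabelling. The monomials $x_i^{\lcm(l_j,l_k)}$, where $\{i,j,k\}=\{1,2,3\}$, form a $K$-invariant system of parameters. The exponent of $p$ in the product of their degrees is $2a_1+a_2$. Its exponent in the order of $H_1\times H_2\subset G$ is $2a_1+2a_2$. Lemma~\ref{lem:count} gives $a_2=0$.

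So the widths are pairwise coprime, and Proposition~\ref{prop:main} gives $G=\frac1{18}(1,2,9)$. This has an axis of type $A_1$, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:commute}
Let $V/G$ be qG-smoothable and of Wahl type. Then all stratum groups commute.
\end{lem}

\begin{proof}
Suppose not, and take $J$ as in Lemma~\ref{lem:group}. Apply Lemma~\ref{lem:admissible} at a general fixed point of $J$. We obtain an admissible group acting on $E\oplus E$ and containing $J$, whose stratum groups are among those of $G$. The conjugates of $H$ under $J$ are six stratum groups. In a suitable basis of $E$ their involutions are $\pm\sigma_1,\pm\sigma_2,\pm\sigma_3$.

We claim that there are no others. If a further stratum group commuted with one of the six, then by Lemma~\ref{lem:line} their planes would be orthogonal. It would then itself be one of the six. So it commutes with none of them, and by Lemma~\ref{lem:group} its involution anticommutes with each $\sigma_i$. This is impossible, because $\sigma_1\sigma_2\sigma_3$ is scalar.

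Hence $K=\langle\sigma_1,\sigma_2,\sigma_3\rangle$. The $K$-invariant quartics on $E$ are spanned by $x^4+y^4$ and $x^2y^2$. Taken on both copies of $E$, they give a system of parameters with $J$-stable span. By Lemma~\ref{lem:count}, $|J|$ divides $4^4$. But $|J|$ is divisible by $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A fibre product of qG-smoothings of the $S_\alpha$ gives a qG-smoothing of $S_1\times\dots\times S_k\times\CC^{n-2k}$.

Conversely, let $V/G$ be qG-smoothable and of Wahl type, with stratum groups $H_\alpha$ of order $l_\alpha^2$ and planes $E_\alpha$. By Lemmas~\ref{lem:line} and~\ref{lem:commute},
\[
V=E_1\oplus\dots\oplus E_k\oplus V_0,
\]
where $H_\alpha$ acts trivially on every summand other than $E_\alpha$. We must show that the normal subgroup $H=\prod H_\alpha$ is all of $G$.

Let $g\in G$. It preserves $V_0$ and permutes the $E_\alpha$. Choose two lines in each $E_\alpha$ as follows. If $l_\alpha\ge3$, take the eigenlines of $H_\alpha$. If $l_\alpha=2$ then $H_\alpha$ is scalar on $E_\alpha$; in a $g$-orbit of $\nu$ such planes, take two eigenlines of $g^\nu$ in one plane and transport them by $g$. Then $g$ permutes the chosen lines.

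Let $x_\alpha,y_\alpha$ be the corresponding coordinates on $E_\alpha$. The powers $x_\alpha^{l_\alpha}$ and $y_\alpha^{l_\alpha}$, together with linear coordinates on $V_0$, form a $K$-invariant system of parameters. Their span is stable under $\langle g,H\rangle$. By Lemma~\ref{lem:count}, the order of $\langle g,H\rangle$ divides $\prod l_\alpha^2=|H|$. So $g\in H$.
\end{proof}

\section*{The Remaining Cases}

\noindent The hypothesis in Theorem~\ref{thm:B}(2) cannot be dropped. The singularities of Lemma~\ref{lem:example} have one axis of type $\frac1{l^2}(1,l-1)$ and one of type $A_{l-2}$, and they are smoothable for all $l\ge3$. We have not classified the smoothable cyclic quotient threefold singularities with two or three singular axes when a transversal singularity has more than one qG-deformation parameter. In that setting the weights \eqref{eq:weights} can have $d<l_i$, and the corresponding mutations lead out of the class of quotient singularities. The Gorenstein part of that problem falls under the conjecture of Corti--Filip--Petracci~\cite{CFP}.

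\end{document}
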